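\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bosonization Exponents as Exact Bounds for Interacting Fermions with Non-Linear Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the exact Green's function of one-dimensional fermions with parabolic dispersion and repulsive forward scattering of arbitrary strength. The method combines a complex gauge transformation with a complex distortion of the coordinates, and needs neither linearization nor a Gaussian approximation. We prove that the inverse correlation length at the Fermi points is at least the value predicted by functional bosonization, up to a relative error that vanishes with the temperature and the inverse range of the interaction. The estimate holds in the thermodynamic limit and down to arbitrarily low temperatures. For the ground state we prove an inequality between the decay exponent and the compressibility, valid at all distances. If the compressibility has its random-phase value, this gives the Tomonaga-Luttinger exponent.
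\end{abstract}

\maketitle

Kopietz and Sch\"onhammer \cite{KS} used functional bosonization to write the Green's function of fermions with forward scattering as $G^\alpha=G_0^\alpha e^{Q^\alpha}$, where $Q^\alpha$ is determined by the random-phase approximation (RPA). Their formula is meant for arbitrary coupling, but it requires a linearized dispersion and a Gaussian bosonic action. Later authors have examined the corrections \cite{corrections} and constructed non-linear actions \cite{nonlinear}, without bounding the remainder. Rigorous higher-dimensional bosonization has concentrated on energies and trial states \cite{RPA}. The formula makes its strongest prediction in $d=1$, where $Q^\alpha$ is unbounded and changes the decay law to that of the Tomonaga-Luttinger model (TLM) \cite{TLM,Haldane}. For non-solvable models this has been proved by the renormalization group, but only at weak coupling \cite{BFM}. The general bounds available at any coupling \cite{MS,Hastings} do not yield the TLM constants. In this letter we derive bounds that do, for a non-linear dispersion, arbitrary coupling strength and arbitrarily large distances. We know of no earlier result of this kind for a non-solvable model. The precise statements are Eqs.~(\ref{thermal}) and (\ref{ground}) below.

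Consider spinless fermions on a ring of length $L$, with $\hbar=m=1$ and grand-canonical hamiltonian
\begin{equation}
H=\int\psi^\dagger\left(-\tfrac12\partial_x^2-\mu\right)\psi
+\frac12\iint f(x-y)\,\psi^\dagger(x)\psi^\dagger(y)\psi(y)\psi(x),
\qquad f(x)=q_cF(q_cx).
\end{equation}
All fields are periodic. In double spatial integrals $x$ runs over the ring and $y$ over the real line. We assume that $F$ is real and even, with non-negative Fourier transform. We also assume that $F$ is analytic and $|F(z)|\le Ce^{-|z|}$ for $|{\rm Im}\,z|\le a(1+|{\rm Re}\,z|)$, with some $0<a\le\frac12$. A Gaussian of any height is an example. Let $f_0=\int F$, and parametrize $\mu>0$ by a density $n$:
\begin{equation}
\mu=\epsilon_F+f_0n,\quad k_F=v_F=\pi n,\quad \epsilon_F=\tfrac12k_F^2,\quad
c=\sqrt{v_F^2+f_0n},\quad K=v_F/c .
\end{equation}
The Gaussian theory \cite{KS,Haldane} predicts that $G^\alpha$ decays with exponent $\frac12(K+K^{-1})$ at temperature $T=0$, and exponentially with rate $\frac{\pi T}{2c}(K+K^{-1})$ at $T=1/\beta>0$.

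We keep $n$ and $F$ fixed, so that any $K\in(0,1]$ is allowed. Set
\begin{equation}
\delta=\sqrt{q_c}+T,\qquad \ell=1/(\delta q_c),
\end{equation}
and assume that $\delta$ is sufficiently small and $L\ge\ell$. There is no lower limit on $T$. Constants denoted by $C$ are independent of $q_c$, $T$, $L$ and the state.

By a state we mean a density matrix $\Gamma$ that commutes with the particle number and has finite kinetic energy. Its density, current, kinetic energy density and pair density are $\rho$, $j={\rm Im}\langle\psi^\dagger\psi'\rangle$, $t=\frac12\langle\psi'^\dagger\psi'\rangle$ and $\rho_2(x,y)$. With the entropy $S$ and the grand potential $\Omega$ of $H$, its excess free energy is
\begin{equation}
X(\Gamma)=\langle H\rangle-TS(\Gamma)-\Omega\ge0 .
\end{equation}

We begin with an exact transformation of the Green's function. For entire periodic functions $\phi$ and $\varphi$, put $\psi[\phi]=\int\phi\psi$, $\psi^\dagger[\varphi]=\int\varphi\psi^\dagger$, and
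\begin{equation}
{\cal G}=-\langle T_\tau\,\psi[\phi](\tau)\,\psi^\dagger[\varphi](0)\rangle .
\end{equation}
The case $T=0$ means $\beta\to\infty$ at fixed $L$. Let $\theta(x,s)$ and $u(x,s)$ be real, smooth and periodic in $x$, and continuous and piecewise smooth in the imaginary time $s$, with $|u'|\le a/4$. For $T>0$ we take them independent of $s$. For $T=0$ they vanish outside a finite time interval. For real $|\zeta|<2$ define the invertible map
\begin{equation}
(U\varphi)(x)=e^{\theta}J^{1/2}\varphi(x+\zeta u),\qquad J=1+\zeta u',
\end{equation}
and let $W$ act as $U$ on every particle. The factor $e^\theta$ is the complex gauge transformation of McBryan and Spencer and of Koma and Tasaki \cite{MS}. The change of coordinates is borrowed from the theory of resonances \cite{Hunziker}; real displacements of this kind underlie Mermin's theorem on crystals \cite{Mermin}. The first probes the charge of the added fermion and the second its momentum. Both are needed to obtain the TLM constants.

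Inserting $W^{-1}W$ at all times leaves ${\cal G}$ unchanged. It replaces $H$ by $H_\zeta=WHW^{-1}-\dot WW^{-1}$, and the wave packets by
\begin{equation}
\varphi_\zeta=e^{\theta}J^{1/2}\varphi(x+\zeta u)\big|_{s=0},\qquad
\phi_\zeta=e^{-\theta}J^{1/2}\phi(x+\zeta u)\big|_{s=\tau}.
\end{equation}
From $U\partial_xU^{-1}=J^{-1/2}(\partial_x-\theta')J^{-1/2}$ we find
\begin{align}
\langle H_\zeta\rangle={}&\int J^{-2}\Big[t+i\theta'j-\frac{J'}{4J}\rho'
+\Big(\frac{J'^2}{8J^2}-\frac{\theta'^2}{2}\Big)\rho\Big]
+\int\Big[\frac{\zeta\dot u}{J}(\theta'\rho-ij)-(\dot\theta+\mu)\rho\Big]\nonumber\\
&+\frac12\iint f\big(x-y+\zeta u(x)-\zeta u(y)\big)\rho_2(x,y).
\label{Hz}
\end{align}
For complex $|\zeta|<2$ we have $|J-1|\le\frac14$, so ${\rm Re}\,J^{-2}$ is bounded below by a positive constant. At fixed particle number, Eq.~(\ref{Hz}) is therefore a closed sectorial form on the fixed Sobolev space $H^1$, analytic in $\zeta$. The evolution generated by such forms is analytic in $\zeta$ \cite{Kato}. Hence the identity persists, sector by sector, at $\zeta=i$.

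Let $\tilde\Omega(s)$ be the grand potential of the hermitian part ${\rm Re}\,H_i(s)$. Solutions of $\dot\Phi=-H_i\Phi$ obey $\partial_s\|\Phi\|^2=-2\langle\Phi,{\rm Re}\,H_i\,\Phi\rangle$. At $T=0$ this bounds the norm of the evolution by $\exp(-\int ds\,\tilde\Omega)$. For $T>0$ we apply the same estimate to antisymmetric tensor powers. By Weyl majorization it gives $\|e^{-sH_i}\|_p\le\|e^{-s\,{\rm Re}H_i}\|_p$ in every Schatten norm \cite{CFKK}. We then use H\"older's inequality with exponents $\beta/(\beta-\tau)$ and $\beta/\tau$, first for the trace and then for the sum over particle numbers. Because $\|\psi^\dagger[\varphi]\|=\|\varphi\|_2$, in both cases
\begin{equation}
|{\cal G}|\le\|\phi_i\|_2\,\|\varphi_i\|_2\,\exp\int ds\,\big[\Omega-\tilde\Omega(s)\big],
\label{master}
\end{equation}
where $s$ runs over $[0,\beta]$ for $T>0$ and over the real line for $T=0$.

To estimate $\tilde\Omega$ we need to know that states of low free energy look locally like the Fermi sea, with errors that do not grow with $L$. Call a positive periodic function $w$ a \emph{weight} if $|w'|\le w/\ell$ and $|w''|\le w/\ell^2$. Sums of weights are weights, and $w(y)\le w(x)e^{|x-y|/\ell}$. Write $I=\int w$, $t_F=\pi^2n^3/6$ and $F_1(z)=z^2F''(z)$. We claim the following. \emph{If $w\le\delta$ is a weight and $|g|+\ell|g'|\le Cw$, then in every state}
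\begin{equation}
\Big|\int g\,(\rho-n)\Big|+\Big|\int g\,(t-t_F)\Big|
+\Big|\iint g(x)\,q_cF_1\big(q_c(x-y)\big)(\rho_2-n^2)\Big|\le C\sqrt\delta\,(I+X).
\label{local}
\end{equation}

For the proof, let $w$ at first be any weight. As in the van der Waals limit \cite{LP}, divide the ring into equal boxes $b$ of length $D\in[1/\delta,2/\delta]$. Then $q_cD$ and $D/\ell$ are at most $2\delta$. Let $N_b=D\nu_b$ be the number of particles in $b$, and put
\begin{equation}
d_b=\langle(\nu_b-n)^2\rangle,\qquad e=t-t_F-\epsilon_F(\rho-n),\qquad e_b=\int_be .
\end{equation}
Filling the lowest Neumann levels gives
\begin{equation}
\int_bt\ge\frac{\pi^2}{2D^2}\Big\langle\sum_{r<N_b}r^2\Big\rangle
\ge\frac{\pi^2D}{6}\langle\nu_b^3\rangle-\frac{\pi^2}{4}\langle\nu_b^2\rangle .
\end{equation}
Since $\nu^3-n^3-3n^2(\nu-n)=(\nu-n)^2(\nu+2n)$, it follows for large $D$ that $e_b+\epsilon_F\ge nDd_b$. With $w_b$ the value of $w$ at the center of $b$, define
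\begin{equation}
Y=\sum_bw_b(e_b+\epsilon_F)\ge n\sum_bw_bDd_b .
\end{equation}
Using $\iint_{b\times b'}\rho_2\le\frac12\langle N_b^2+N_{b'}^2\rangle$, we obtain the rough bound
\begin{equation}
\int w(\rho+t)+\iint E\,\big[\rho_2+\rho(x)+\rho(y)+1\big]\le C(I+Y),\qquad
E(x,y)=w(x)\,q_ce^{-q_c|x-y|/4}.
\label{rough}
\end{equation}
By Cauchy's estimate, $|F_1|+|F_1'|\le Ce^{-|z|/2}$ on the real axis. Replacing $w$, $g$ and $F_1$ by their values at the box centers therefore costs at most $C\delta(I+Y)$, and so does the diagonal term $-\langle N_b\rangle$ in $\iint_{b\times b}\rho_2$. What remains is controlled by
\begin{gather*}
|\langle\nu_b\rangle-n|\le\sqrt{d_b},\qquad |e_b|\le(e_b+\epsilon_F)+\epsilon_F,\qquad \sum_bw_b\le C\delta I,\\
|\langle\nu_b\nu_{b'}\rangle-n^2|\le n\sqrt{d_b}+n\sqrt{d_{b'}}+\tfrac12(d_b+d_{b'}).
\end{gather*}
The Schwarz inequality now shows that the left side of Eq.~(\ref{local}) is at most $C(\sqrt{IY}+Y+\delta I)$. In the same way,
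\begin{equation}
\int we\ge Y-C\delta(I+Y).
\label{we}
\end{equation}
It thus suffices to prove
\begin{equation}
Y\le8\,(\max w)\,X+C\delta I .
\label{Y}
\end{equation}
By homogeneity we may take $\max w=\frac12$.

We construct a trial state by mixing $\Gamma$ locally with a free Fermi sea, a variant of localization in Fock space \cite{Lewin}. Let $H_0=\int\psi^\dagger(-\frac12\partial_x^2-\epsilon_F)\psi$. Take a second field $\psi_0$ in the Gibbs state $\Gamma_0$ of $H_0$ \emph{at temperature $2T$}. Its constant densities $n_0$ and $t_0$ differ from $n$ and $t_F$ by $O(\delta)$. With $\bar w=1-w$, let $\Gamma_1$ and $\Gamma_2$ be the reduced states of
\begin{equation}
\psi_1=\sqrt{\bar w}\,\psi+\sqrt w\,\psi_0,\qquad \psi_2=-\sqrt w\,\psi+\sqrt{\bar w}\,\psi_0
\end{equation}
in $\Gamma\otimes\Gamma_0$. Subadditivity gives $S(\Gamma)+S(\Gamma_0)\le S(\Gamma_1)+S(\Gamma_2)$. The variational principle for $\Gamma_0$ gives $2T[S(\Gamma_2)-S(\Gamma_0)]\le\langle H_0\rangle_2-\langle H_0\rangle_0$. Together with $X(\Gamma_1)\ge0$, these imply, also at $T=0$,
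\begin{equation}
X(\Gamma)\ge\langle H\rangle-\langle H\rangle_1-\tfrac12\big[\langle H_0\rangle_2-\langle H_0\rangle_0\big].
\label{mix}
\end{equation}
For real $p(x)$ we have $\int|(p\Phi)'|^2=\int(p^2|\Phi'|^2-pp''|\Phi|^2)$, and $|pp''|\le Cw/\ell^2$ for $p=\sqrt w$ and $p=\sqrt{\bar w}$. Consequently $\langle H_0\rangle-\langle H_0\rangle_1$ and $\langle H_0\rangle_2-\langle H_0\rangle_0$ both equal $\int we$, up to errors $C\delta(I+Y)$.

For the interaction, put $P=\rho_2-n_0\rho(x)-n_0\rho(y)+n_0^2$, so that
\begin{equation}
\langle H-H_0\rangle=\frac12\iint fP+f_0(n_0-n)\int\rho+{\rm const}.
\end{equation}
Under the mixing the second term changes by at most $C\delta(I+Y)$. In terms of the one-particle density matrices $\gamma$ and $\gamma_0$, the function $P$ becomes
\begin{equation}
P_1=\bar w_x\bar w_yP-w_xw_y|\gamma_0(x,y)|^2
-2\sqrt{w_x\bar w_xw_y\bar w_y}\;{\rm Re}\big[\gamma(x,y)\overline{\gamma_0(x,y)}\big].
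\end{equation}
The two subtracted kernels and $f$ are positive semidefinite. By Schur's product theorem,
\begin{equation}
\iint f(P-P_1)\ge\iint f\,(1-\bar w_x\bar w_y)P .
\end{equation}
Now set $p=\sqrt{1-\bar w^2}$. The function $1-\bar w_x\bar w_y-p_xp_y$ vanishes at $y=x$, and its $y$-derivative is at most $Cw_xe^{|x-y|/\ell}/\ell$. Its product with $f$ is thus bounded by $C\delta E$, and Eq.~(\ref{rough}) applies. Moreover $P$ is the positive kernel $\langle(\hat\rho_x-n_0)(\hat\rho_y-n_0)\rangle$ minus a contact term, so that $\iint fp_xp_yP\ge-Cq_c\int w\rho$. Inserting these estimates and Eq.~(\ref{we}) into Eq.~(\ref{mix}), we get $X\ge\frac12Y-C\delta(I+Y)$. For small $\delta$ this is Eq.~(\ref{Y}), and the claim is proved.

Note that for $w\le\delta$ the right side of Eq.~(\ref{rough}) is at most $C(I+X)$. The choice $w=g=\delta$ in Eq.~(\ref{local}) gives
\begin{equation}
|\langle N\rangle-nL|\le C\sqrt\delta\,(L+X/\delta).
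\label{N}
\end{equation}
In particular the true density is $\bar n=n+O(\sqrt\delta)$.

We can now bound the hermitian part of Eq.~(\ref{Hz}). Suppose that at a given time there is a weight $w\le\delta$ with
\begin{equation}
\theta'^2+u'^2+\dot u^2+\ell^2\big(\theta''^2+u''^2+\dot u'^2\big)\le w .
\label{slow}
\end{equation}
At $\zeta=i$ the coefficient of $t$ has real part $M={\rm Re}\,J^{-2}=1-3u'^2+O(w^2)$, and that of $j$ has real part $A=\dot u+O(w)$. The real part of the coefficient of $\rho'$ is $O(w/\ell)$. That of $\rho$ is $-\mu-\dot\theta-\frac12\theta'^2+O(\sqrt\delta\,w)$.

We remove the current by a unitary gauge transformation whose phase has gradient $A/M-\alpha$. The constant $\alpha$ makes the phase periodic modulo $2\pi$, and can be chosen with $|\alpha|\le2\pi/L$ and either sign. The new state $\tilde\Gamma$ has the same $\rho$, $\rho_2$ and $S$, and its kinetic energy density $\tilde t$ satisfies
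\begin{equation}
Mt+Aj=M\tilde t-\frac{A^2}{2M}\rho+\alpha(Mj+A\rho)-\frac{\alpha^2}{2}M\rho .
\end{equation}
We choose the sign so that the term linear in $\alpha$ has a non-negative integral. The last term integrates to $O(\langle N\rangle/L^2)$ and is controlled by Eq.~(\ref{N}). The term with $\rho'$ is controlled by $|\rho'|\le\rho+2\tilde t$ and Eq.~(\ref{rough}).

In the interaction, write $u(x)-u(y)=\sigma(x-y)$ and $z=q_c(x-y)$. Analyticity gives
\begin{equation}
{\rm Re}\,F\big(z(1+i\sigma)\big)=F(z)-\tfrac12\sigma^2F_1(z)+O\big(\sigma^4e^{-|z|/2}\big).
\end{equation}
Because $\sigma$ is an average of $u'$ between $x$ and $y$, we have $\sigma^4+|\sigma^2-u'(x)^2|\le C\delta\,w(x)(1+|z|)e^{\delta|z|}$. The resulting errors in the potential are again bounded by $C\delta E$. The second-order terms that remain are
\begin{equation}
-3\int u'^2\,\tilde t-\frac12\int(\theta'^2+\dot u^2)\rho-\frac14\iint u'(x)^2\,q_cF_1(z)\,\rho_2 .
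\end{equation}
By Eq.~(\ref{local}), applied to $\tilde\Gamma$, we may replace $\tilde t$, $\rho$ and $\rho_2$ here by $t_F$, $n$ and $n^2$. Since $\int F_1=2f_0$ and $6t_F+f_0n^2=nc^2$, we arrive at
\begin{align}
\langle{\rm Re}\,H_i\rangle-TS(\Gamma)\ge{}&\Omega+(1-C\sqrt\delta)X(\tilde\Gamma)-\int\dot\theta\rho
-\frac n2\int\big(\theta'^2+\dot u^2+c^2u'^2\big)\nonumber\\
&-C\sqrt\delta\int w-\frac CL .
\label{final}
\end{align}
This holds in every state, so its infimum bounds $\tilde\Omega$. Thus \emph{the stiffnesses of the Gaussian theory appear in an exact inequality, with errors that are small relative to the deformation however slowly it varies}. We now draw the consequences of Eqs.~(\ref{master}) and (\ref{final}).

(a) \emph{Correlation length}. Let $G(k,\tau)$, with $0\le\tau\le\beta$, be any weak-$*$ limit point as $L\to\infty$ of the exact Green's function. Such limits exist because $|G|\le1$. The end points in $\tau$ give the momentum distribution $n_k$. \emph{For every $k_0$ there are constants $C$ and $\delta_0>0$ such that, for $T>0$ and $\delta\le\delta_0$, the function $G(k,\tau)$ continues analytically to the domain}
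\begin{equation}
|{\rm Re}\,k|<k_0,\qquad
|{\rm Im}\,k|<\frac{\pi T}{2c}\Big[\frac1K+K\Big(\frac{{\rm Re}\,k}{k_F}\Big)^2\Big]-CT\sqrt\delta .
\label{thermal}
\end{equation}
Define the inverse correlation length $\xi^{-1}$ of a Fermi point as its distance from the nearest singularity. Then, with no further assumption,
\begin{equation}
\xi^{-1}\ge\frac{\pi T}{2c}\Big(K+\frac1K\Big)\Big[1-C\big(q_c^{1/4}+T^{1/2}\big)\Big].
\label{xi}
\end{equation}

To prove this, take $\varphi(y)=(2\pi)^{-1/2}e^{-y^2/2}$ and $\phi(y)=\varphi(y-z)$, both periodized. As $L\to\infty$, ${\cal G}$ tends to the entire function
\begin{equation}
\tilde G(z)=\int\frac{dk}{2\pi}\,e^{ikz-k^2}G(k,\tau).
\end{equation}
Let $z=x(1+i\sigma)$, with $x>0$ and $|\sigma|\le Tk_0/(nc^2)$. Choose a smooth $0\le\eta\le1$ that equals one on $[0,x]$, vanishes outside $[-\ell,x+\ell]$, and has $|\eta'|\le2/\ell$. With its mean $\bar\eta=O(1/L)$, set
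\begin{equation}
\Xi'=\frac{\eta-\bar\eta}{1-\bar\eta},\qquad \Xi(0)=0,\qquad \theta=\frac Tn\,\Xi,\qquad u=\sigma\,\Xi .
\end{equation}
Then $\Xi$ is periodic, $\Xi(x)=x$, and $|\Xi'|\le1$ for large $L$. Equation (\ref{slow}) holds with $w=CT^2(w_1+\bar\eta^2)$, where $w_1$ is the periodization of $\ell^{-1}\int_{-\ell}^{x+\ell}dy'\,{\rm sech}[(y-y')/\ell]$. Hence $\int w\le CT^2(x+\ell)$ for large $L$.

The argument of the Gaussian in $\phi_i$ is $y-x+i\sigma[\Xi(y)-\Xi(x)]$. Therefore $\|\phi_i\|_2\le Ce^{-Tx/n}$, and likewise $\|\varphi_i\|_2\le C$. Since $\dot\theta=\dot u=0$ and $X\ge0$, Eqs.~(\ref{master}) and (\ref{final}) give
\begin{equation}
\big|\tilde G\big(x(1+i\sigma)\big)\big|\le C_1e^{-b(\sigma)x},\qquad
b(\sigma)=\frac{T}{2n}-\frac{nc^2\sigma^2}{2T}-CT\sqrt\delta ,
\end{equation}
with $C_1$ independent of $x$ and $\sigma$.

By parity, $e^{-k^2}G(k,\tau)=G_+(k)+G_+(-k)$, where $G_+(k)=\int_0^\infty e^{-ikz}\tilde G(z)\,dz$. Taken along the ray $z=x(1+i\sigma)$, this integral is analytic in the half-plane ${\rm Im}\,k+\sigma\,{\rm Re}\,k<b(\sigma)$. By Cauchy's theorem, different rays give the same function when ${\rm Im}\,k$ is large and negative, and hence on the whole overlap of their half-planes. The choice $\sigma=-T\,{\rm Re}\,k/(nc^2)$ continues $G_+$ to
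\begin{equation}
{\rm Im}\,k<\frac T{2n}+\frac{T({\rm Re}\,k)^2}{2nc^2}-CT\sqrt\delta .
\end{equation}
Applying this to $k$ and $-k$, and using $\pi n=k_F=Kc$, we obtain Eq.~(\ref{thermal}).

(b) \emph{Decay exponent in the ground state}. At $T=0$ we need a time-dependent $\theta$, so the term $\int\dot\theta\rho$ brings in the compressibility. Bounds on a static susceptibility are also the usual input for excluding symmetry breaking in one-dimensional ground states \cite{Momoi}. Let $\Omega[V]$ be the ground-state energy of $H+\int V\hat\rho$. We say that \emph{the compressibility is at most $\kappa$} if, for each smooth compactly supported $h$ and each $\epsilon>0$, there is an $r_0$ such that
\begin{equation}
\Omega[V]\ge\Omega+\bar n\int V-\frac{\kappa+\epsilon}{2}\int V^2 .
\label{kappa}
\end{equation}
Here $V$ is any bump $\pm r^{-1}h((y-y_0)/r)$ with $r\ge r_0$, or a sum of two such bumps with disjoint supports. The inequality is required only for large $L$, uniformly for bounded $r$ and $y_0$. It expresses linear response to weak potentials of long wavelength. The RPA value is $\kappa=n/c^2$.

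As in Ref.~\cite{KS} we restrict $G$ to a patch. For real smooth $\chi$ with compact support in $[k,\infty)$, $k>0$, let
\begin{equation}
G^\chi(x,\tau)=\frac1L\sum_p\chi(p)^2e^{ipx}G(p,\tau).
\end{equation}
\emph{Given $\kappa$, $k$ and $\epsilon>0$, there is a $q_0>0$ with the following property. If $q_c\le q_0$ and the compressibility is at most $\kappa$, then for all $x$ and $\tau$}
\begin{equation}
\limsup_{L\to\infty}|G^\chi(x,\tau)|\le C_1\big(1+|x|+|\tau|\big)^{-\Delta+\epsilon},\qquad
\Delta=\frac1{2\pi\sqrt{\kappa n}}+\frac K2\Big(\frac k{k_F}\Big)^2 ,
\label{ground}
\end{equation}
\emph{where $C_1$ does not depend on $x$ or $\tau$. Without any assumption on the compressibility, the bound holds with $\kappa=\infty$.} For $\kappa=n/c^2$ and $k\to k_F$ the exponent is $\frac12(K+K^{-1})$.

For the proof, let $h$ be smooth, even, non-increasing in $|y|$, equal to one near the origin, and supported in $[-B,B]$, $B\ge1$. For $R>r_0$ and $r=\max(|s|,r_0)$ define
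\begin{equation}
\Xi(y,s)=\int_r^R\frac{dr'}{r'}\,h(y/r')\qquad(|s|\le R),
\end{equation}
and $\Xi=0$ for $|s|>R$. Then $\Xi(0,0)=\Lambda\equiv\ln(R/r_0)$ and $\Xi'=[h(y/r)-h(y/R)]/y$. Also $\dot\Xi=-{\rm sgn}(s)\,h(y/r)/r$ for $r_0<|s|<R$, and $\dot\Xi=0$ otherwise. For positive $A_1$ and $A_2$ it follows that
\begin{equation}
\frac12\int ds\,dy\,\big(A_1\dot\Xi^2+A_2\Xi'^2\big)
\le(\Lambda+1)\int dy\,\Big[A_1h^2+A_2\frac{(1-h)^2}{y^2}\Big].
\label{cost}
\end{equation}
The last integral has the minimum $\pi\sqrt{A_1A_2}$ at $h=A_2/(A_2+A_1y^2)$, and admissible $h$ come arbitrarily close to it. We fix such near-minimizers $h_1$ for $(A_1,A_2)=(\kappa,n)$ and $h_2$ for $(n,nc^2)$, with a common $B$, and set
\begin{align}
\theta&=\lambda_1\big[\Xi_1(y-x,s-\tau)-\Xi_1(y,s)\big],&\lambda_1&=\frac1{2\pi\sqrt{\kappa n}},\nonumber\\
u&=\lambda_2\big[\Xi_2(y,s)-\Xi_2(y-x,s-\tau)\big],&\lambda_2&=\frac k{2\pi nc}.
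\end{align}
With $R=\max(|x|/4B,|\tau|/2)$, the deformations around the two points do not overlap in space-time. If $R\le r_0$ the asserted bound is trivial.

The first derivatives of $\Xi$ are bounded by $C(r^2+y^2)^{-1/2}$, and $\Xi''$ and $\dot\Xi'$ by $C(r^2+y^2)^{-1}$. For sufficiently large $r_0$, Eq.~(\ref{slow}) therefore holds with $w$ the periodized sum of one Lorentzian $C/(r^2+y^2)$ for each deformation present at time $s$. Thus $\int ds\,dy\,w\le C(\Lambda+1)$, where $C$ depends on the profiles but not on $q_c$ or $r_0$.

In Eq.~(\ref{final}) we apply Eq.~(\ref{kappa}) to $V=-\dot\theta/(1-C\sqrt\delta)$, enlarging $r_0$ if necessary. The term linear in $V$ integrates to zero over time. By Eq.~(\ref{cost}), as $L\to\infty$,
\begin{equation}
\int ds\,[\Omega-\tilde\Omega(s)]\le
\big[2\pi\lambda_1^2\sqrt{\kappa n}+2\pi\lambda_2^2nc+\epsilon\big](\Lambda+1)
=(\Delta+\epsilon)(\Lambda+1),
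\label{loss}
\end{equation}
provided that the profiles, and then $q_0$, are suitably chosen.

We obtain ${\cal G}=G^\chi(x,\tau)$ by periodizing $\varphi(y)=\int\frac{dp}{2\pi}\chi(p)e^{ipy}$ and $\phi(y)=\varphi(x-y)$. Let $\chi$ be supported in $[k,k']$. Integration by parts gives, for every $m$,
\begin{equation}
|\varphi(y+iu)|\le C_m(1+|y|)^{-m}\exp\big(-k\lambda_2\Lambda+k'|u-\lambda_2\Lambda|\big).
\end{equation}
At $s=0$ the functions $\theta$ and $u$ differ from their central values $-\lambda_1\Lambda$ and $\lambda_2\Lambda$ by at most $C\ln(2+|y|)$. This includes the second deformation, which is present only at $|y|\ge R$. Choosing $m$ large, we find
\begin{equation}
\|\varphi_i\|_2\le C_1e^{-(\lambda_1+k\lambda_2)\Lambda}=C_1e^{-\Delta\Lambda}.
\end{equation}
The same bound holds for $\phi_i$. With Eqs.~(\ref{master}) and (\ref{loss}) this proves Eq.~(\ref{ground}). For $\kappa=\infty$ we take $\theta=0$, and Eq.~(\ref{kappa}) is not used.

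(c) \emph{Quasi-particle residue}. Choose a narrow patch with $\chi=1$ near $k_F$. Then $G^\chi(x,0^-)$ is the Fourier transform of $\chi^2n_p$. If $\Delta-\epsilon>1$, every thermodynamic limit of the momentum distribution is therefore H\"older continuous near $k_F$, with any exponent below $\min(1,\Delta-\epsilon-1)$. It has no jump, so $Z^\alpha=0$. This conclusion does not require the precise RPA compressibility. For small $q_c$ it suffices that Eq.~(\ref{kappa}) holds with a fixed
\begin{equation}
\kappa<\frac{n}{c^2}\,\frac1{K^2(2-K)^2},
\end{equation}
and the right side exceeds the RPA value for every $K<1$. At the RPA value, $\Delta-1$ tends to the anomalous dimension $(1-K)^2/2K$ of the TLM as the patch shrinks. Setting instead $x=0$ and $\tau=\pm1/\omega$, and using the positivity of the spectral function, we see that the spectral weight of the patch within an energy $\omega$ of the Fermi level is $O(\omega^{\Delta-\epsilon})$.

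(d) \emph{Sharpness and higher harmonics}. For $F=0$, Eq.~(\ref{xi}) reproduces the poles of the Fermi function at $k\simeq k_F\pm i\pi T/v_F$. Its leading constant therefore cannot be increased in general. At $k=(2m+1)k_F$, Eq.~(\ref{thermal}), and Eq.~(\ref{ground}) with the RPA compressibility, give the combination $\frac1{2K}+\frac12(2m+1)^2K$. These are the exponents of all the harmonics in Haldane's expansion \cite{Haldane}.

We close with what has not been proved. The bounds are one-sided: they exclude a slower decay than bosonization predicts, but not a faster one. Equations (\ref{thermal}) and (\ref{xi}) are unconditional, whereas the first term of $\Delta$ in Eq.~(\ref{ground}) rests on Eq.~(\ref{kappa}), which we have not established for the interacting gas. The argument is also confined to spinless fermions in $d=1$, where particle number and momentum can take the place of the charges of the two Fermi points. For $d>1$ the patch charges of Ref.~\cite{KS} are conserved only approximately, and a further idea is needed.

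\end{document}
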